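\documentclass[runningheads,12pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\HR}{\mbox{\sf HR}}
\newcommand{\HRHT}{\mbox{\sf HR-HT}}
\newcommand{\MINMAXSS}{\mbox{\textsc{MinMax-SS}}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Tight Capacity Bounds for Strongly Stable Matchings with Couples and Common Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Capacity Bounds for Strong Stability}
\institute{}
\maketitle

\begin{abstract}
We study strong stability in the Hospitals/Residents problem when hospitals have ties in their lists and an application may need several seats at once, as happens with couples and with common quotas. A strongly stable matching need not exist. Bounded changes of the quotas are known to restore existence when there are ties but only single residents (Ranjan, Nasre and Nimbhorkar), and when there are couples but no ties (Nguyen and Vohra). Neither argument covers both features together.

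We determine the exact bound for the combined setting. With couples and ties of length at most $L$, adding at most $4L-2$ seats to each hospital always yields a strongly stable matching, regardless of the size of the market and of the couples' preferences. More generally, $2kL-2$ extra seats suffice if every application needs at most $k$ seats and every tie contains at most $L$ applications. The bound is optimal for all $k\ge2$ and $L\ge1$. If quotas may also decrease, changes of $O(kL)$ per hospital suffice without adding any seat to the market as a whole. The proofs use a labeling lemma for integer boxes in place of Scarf's lemma and iterative rounding.

We also settle the approximability of minimizing the maximum quota increase for single residents, a question left open by Ranjan et al. Their algorithm has ratio $L-1$, and we show that no smaller ratio is achievable unless $\mathsf{P}=\mathsf{NP}$.
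\end{abstract}

\section{Introduction}

In the Hospitals/Residents (\HR) problem~\cite{GS62}, residents and hospitals rank each other, and each hospital has a quota. The model underlies centralized schemes for medical residencies and for university admissions. Such schemes often depart from it in two ways.

The first departure is the presence of \emph{ties}. Applicants are ranked by scores, and scores coincide. In Hungary and Chile, applicants with the same score must be treated equally, so a program cannot admit one and reject another~\cite{BK15,RLPC21}. The notion of stability that expresses this requirement is \emph{strong stability}~\cite{Irv94,IMS03}. A strongly stable matching may fail to exist. Ranjan, Nasre and Nimbhorkar~\cite{RNN25} asked how much the quotas must be raised to obtain one. Among other results, they showed that $L-1$ extra seats per hospital are enough when ties have length at most $L$.

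The second departure is that an application may need \emph{several seats at once}. A couple applies for a pair of positions. A student may need a place in a program and also a place under the \emph{common quota} of a faculty or a subject~\cite{BFIM10}. Here stable matchings may fail to exist even without ties. For strict lists, Nguyen and Vohra~\cite{NV18} proved that a market with couples admits a stable matching once each quota is changed by at most two.

The two features do occur together: Hungarian admissions have both equal treatment and common quotas~\cite{ABKJ22}. This leads to the main question of the paper. \emph{Does a bounded change of the quotas still guarantee a strongly stable matching, and what is the right bound?}

The known arguments do not combine. The algorithm of~\cite{RNN25} is a proposal algorithm in which an offer is never withdrawn, and couples destroy this property. The method of~\cite{NV18} rounds a fractional stable matching one application at a time, and may therefore split a tie. One could break the ties, find a stable matching, and then admit the rest of every split tie. Fig.~\ref{fig:example} shows that this is not enough. If each tie is broken in favor of $s_i$, then the stable matching assigns $s_i$ to $h_i$ and leaves $g$ empty. Completing the split ties adds only one resident to each $h_i$, but it sends $N$ residents to $g$. A good solution has to coordinate the decisions at different hospitals. In this instance it admits the first couple only, and adds a single seat to $h_1$.

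\begin{figure}[ht]
\centering
\begin{tabular}{rl@{\qquad\qquad}rl}
$s_i$ :& $h_i$ & $[1]\ h_i$ :& $(s_i,r_i)$\\[2pt]
couple $\langle r_i,r_i'\rangle$ :& $\langle h_i,g\rangle$ & $[1]\ g$ :& $r_1',r_2',\dots,r_N'$
\end{tabular}
\caption{An instance with $N$ single residents and $N$ couples, $1\le i\le N$. Parentheses denote ties and square brackets denote quotas.}
\label{fig:example}
\end{figure}

We show that a bounded change always suffices, and we find the exact number of extra seats needed in the worst case.

\subsection{Preliminaries and notation}

An instance $G$ has a set $\HH=\{1,\dots,n\}$ of hospitals and a finite set $\Acal$ of applicants. Hospital $h$ has a nonnegative integer quota $q(h)$. Each applicant has a strictly ordered finite list of \emph{applications}, and prefers each of them to being unmatched. An application $e$ belongs to one applicant and requests $s_e(h)\in\mathbb{Z}_{\ge0}$ seats at each hospital $h$. It \emph{involves} $h$ if $s_e(h)>0$. Each hospital ranks the applications that involve it, with ties allowed. We number the ties of $h$ as $1,\dots,t_h$ from best to worst, and write $\rank_h(e)$ for the number of the tie containing $e$. A tie may consist of a single application.

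A \emph{matching} $M$ is a set of applications, at most one per applicant, in which the \emph{load} $\sum_{e\in M}s_e(h)$ of every hospital $h$ is at most $q(h)$. We write $M(a)$ for the application of $a$ in $M$, and $M(a)=\bot$ if there is none. Hospital $h$ \emph{holds} the applications of $M$ that involve it. It is \emph{under-subscribed} if its load is less than its quota, and \emph{full} otherwise.

\begin{definition}[Strong stability]\label{def:ss}
Let $M$ be a matching and let $e$ be an application that involves $h$. Hospital $h$ is \emph{willing} to take $e$ if it is under-subscribed or holds an application $e'$ with $\rank_h(e)\le\rank_h(e')$. An application $e$ of an applicant $a$ \emph{blocks} $M$ if $a$ prefers $e$ to $M(a)$ and every hospital involved in $e$ is willing to take it. The matching $M$ is \emph{strongly stable} if no application blocks it.
\end{definition}

The model contains the following settings.
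\begin{itemize}
\item \emph{Single residents.} Every application requests one seat. This is the problem \HRHT\ of~\cite{RNN25}, and Definition~\ref{def:ss} is the usual strong stability.
\item \emph{Couples.} An applicant is a single resident or a couple. A couple ranks pairs of positions in an arbitrary strict order. The two positions may be at the same hospital, and one of them may be empty. Hospitals rank residents, and an application inherits at $h$ the rank of the worst resident that it sends to $h$.
\item \emph{Common quotas.} Each common quota is an additional hospital with its own ranking. An application requests one seat under every quota that covers its program.
\end{itemize}
Definition~\ref{def:ss} makes blocking easy, since one vacant seat or one tied resident makes a hospital willing. In particular, a strongly stable matching with couples is stable in the sense of Bir\'o, Irving and Schlotter~\cite{BIS11} under every way of breaking the ties.

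\begin{definition}\label{def:kl}
Let $k,L\ge1$. We call $G$ a \emph{$(k,L)$-instance} if every application requests at most $k$ seats in total, and one of the following holds:
\begin{itemize}
\item[(a)] every tie contains at most $L$ applications;
\item[(b)] $k=2$, and the applications in every tie belong to at most $L$ applicants.
\end{itemize}
\end{definition}

A market with couples in which no hospital ties more than $L$ residents is a $(2,L)$-instance by~(b). There is no restriction on the lengths of the couples' lists.

\subsection{Our problems and contributions}

Our first problem concerns the worst case of the maximum quota increase.

\medskip
\noindent\textbf{\underline{Augmentation bound:}} Find the smallest number $b$ such that every $(k,L)$-instance admits a strongly stable matching after each quota is raised by at most $b$.

\medskip
For $k=1$ the answer is $L-1$~\cite{RNN25}. For $k\ge2$ we are not aware of any earlier bound independent of the size of the market, even for couples and $L=2$. The next two theorems show that the answer is exactly $2kL-2$. For couples it is $4L-2$.

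\begin{theorem}\label{thm:main}
Let $G$ be a $(k,L)$-instance. For each hospital $h$, fix an interval $I_h$ of $2kL-1$ consecutive integers that contains $q(h)$. Then $G$ admits a strongly stable matching under some nonnegative quotas $q'(h)\in I_h$. In particular, each of the following can be achieved:
\begin{itemize}
\item[(i)] $0\le q'(h)-q(h)\le 2kL-2$ for all $h$;
\item[(ii)] $|q'(h)-q(h)|\le kL-1$ for all $h$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $k\ge2$ and $L\ge1$, neither bound (i) nor bound (ii) of Theorem~\ref{thm:main} can be lowered. For $k=2$ this holds already for markets with couples in which no hospital ties more than $L$ residents.
\end{theorem}

We next turn to the total number of seats. If quotas may only increase, then disjoint copies of an instance without a strongly stable matching force the total increase to grow with the market. The picture changes once seats may be moved between hospitals.

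\medskip
\noindent\textbf{\underline{Net change:}} Bound the change at every hospital together with the net change $\sum_h(q'(h)-q(h))$.

\begin{theorem}\label{thm:net}
Let $G$ be a $(k,L)$-instance, and let $J$ be an interval of $2kL$ consecutive integers that contains $0$. Then $G$ admits a strongly stable matching under nonnegative quotas $q'$ such that
\[
|q'(h)-q(h)|\le 4kL-1\ \text{ for all }h,\qquad \sum_{h\in\HH}\bigl(q'(h)-q(h)\bigr)\in J .
\]
In particular, one may require that the total number of seats does not increase.
\end{theorem}

Finally, we consider the optimization problem for single residents.

\medskip
\noindent\textbf{\underline{\MINMAXSS:}} For an \HRHT\ instance, find quotas $q'\ge q$ that admit a strongly stable matching and minimize $\max_h(q'(h)-q(h))$.

\medskip
Ranjan et al.~\cite{RNN25} proved that this problem is {\sf NP}-hard and asked whether it has a good approximation algorithm. Whether the optimum is zero can be decided in polynomial time~\cite{IMS03}. Hence their algorithm, which adds at most $L-1$ seats to each hospital, has ratio $L-1$ for ties of length at most $L$, where $L\ge2$. We show that this ratio is optimal.

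\begin{theorem}\label{thm:hard}
For every fixed $L\ge3$, it is {\sf NP}-hard to distinguish instances of \MINMAXSS\ with optimum $1$ from instances with optimum $L-1$. This holds for ties of length at most $L$, unit quotas, and resident lists of length at most three. If ties are unbounded, then for every $\varepsilon>0$ it is {\sf NP}-hard to approximate \MINMAXSS\ within $N^{1-\varepsilon}$, where $N$ is the number of residents and hospitals.
\end{theorem}

\subsection{Related Work}

\noindent{\bf Strong stability and equal treatment:} Strong stability was introduced by Irving~\cite{Irv94} and extended to the \HR\ setting by Irving, Manlove and Scott~\cite{IMS03}. Bir\'o and Kiselgof~\cite{BK15} studied score limits under which the last tie is admitted in full even if this exceeds the quota. R\'ios et al.~\cite{RLPC21} analyzed this rule in the Chilean system. These works and~\cite{RNN25} treat applications for one seat. \'Agoston et al.~\cite{ABKJ22} gave integer programs for admissions with both ties and common quotas.

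\smallskip
\noindent{\bf Near-feasible stable matchings:} For couples with strict lists, Nguyen and Vohra~\cite{NV18} change each quota by at most two and raise the total by at most four. Wu, Xu and Bir\'o~\cite{WXB26} reduce the bound on the total to one when the members of a couple are always matched together. Cs\'aji et al.~\cite{CMMT24} change each quota by at most one for a restricted class of couple preferences. Cs\'aji~\cite{Csa25} obtains near-feasible stable matchings for common quotas and for hypergraphs. The results in~\cite{CMMT24,Csa25} allow ties, but they concern \emph{weak} stability, under which ties may be broken arbitrarily. Theorem~\ref{thm:main}(ii) also applies to couples with strict lists, where it gives a change of at most one. Our concern, however, is the case $L\ge2$, in which entire ties must be admitted or rejected.

Cs\'aji~\cite{Csa26} showed that, for every fixed allowance, finding a near-feasible stable matching with couples is {\sf PPAD}-hard even for strict lists. A polynomial-time version of Theorem~\ref{thm:main} is therefore unlikely, and our proof establishes existence only.

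\smallskip
\noindent{\bf Techniques:} Describing stable matchings by cutoffs is standard~\cite{BK15,AL16}. Our labeling lemma is related to the cubical versions of Sperner's lemma due to Kuhn~\cite{Kuh60} and Fan~\cite{Fan60}, and its proof uses the classical method of acyclic carriers~\cite{Mun84}. The step that compares the number of endangered constraints with the number of free variables comes from the theorem of Beck and Fiala~\cite{BF81}. Here it is applied to nonlinear functions, and no fractional solution is rounded.

\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:label} proves the labeling lemma. Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds on the augmentation. Section~\ref{sec:net} treats the net change, and Section~\ref{sec:hard} treats \MINMAXSS. Section~\ref{sec:concl} lists open questions.

\section{A Labeling Lemma}\label{sec:label}

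A \emph{box} is a product of finite intervals of integers. A \emph{face} of a box is a sub-box in which every factor has one or two elements. The coordinates with two values are \emph{free}, and their number is the \emph{dimension} of the face. A face of dimension $d\ge1$ has $2d$ \emph{facets}, each obtained by fixing one free coordinate.

We will label points by signed coordinates. The label $+i$ is to be read as ``coordinate $i$ is too large'', and $-i$ as ``coordinate $i$ is too small''. The lemma finds a face with at least as many pairs of opposite labels as it has dimensions.

\begin{lemma}\label{lem:label}
Let $B=\prod_{i=1}^p\{0,\dots,t_i\}$ with $p\ge1$. Let $\lambda:B\to\{\pm1,\dots,\pm p\}$ satisfy $\lambda(x)\ne+i$ whenever $x_i=0$, and $\lambda(x)\ne-i$ whenever $x_i=t_i$. Then there are a face $\sigma$ of dimension $d\ge1$ and a set $S\subseteq\{1,\dots,p\}$ with $|S|\ge d$ such that
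\[
\lambda(\sigma)=\{+i,-i \mid i\in S\}.
\]
\end{lemma}

\begin{proof}
Assume that there is no such face. We derive a contradiction in three steps.

\smallskip
\noindent\emph{Step 1: adding an outer layer.} Let $\widehat B=\prod_i\{-1,\dots,t_i+1\}$. For $x\in\widehat B\setminus B$, let $i$ be the smallest index with $x_i\in\{-1,t_i+1\}$. Put $\lambda(x)=-i$ if $x_i=-1$, and $\lambda(x)=+i$ if $x_i=t_i+1$. Throughout $\widehat B$, the label $+i$ now implies $x_i\ge1$, and the label $-i$ implies $x_i\le t_i-1$.

Call a face $\sigma$ \emph{pointed} if there is a label $u\in\lambda(\sigma)$ with $-u\notin\lambda(\sigma)$. Suppose that $\sigma$ contains a point $x\notin B$. If $\lambda(x)=-i$, then all points of $\sigma$ have $i$-th coordinate at most $0$, so $+i\notin\lambda(\sigma)$. If $\lambda(x)=+i$, then all points of $\sigma$ have $i$-th coordinate at least $t_i$, so $-i\notin\lambda(\sigma)$. Thus $\sigma$ is pointed. Together with our assumption on the faces of $B$, this gives the following.
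\begin{itemize}
\item[$(*)$] Every face of $\widehat B$ of dimension $d\ge1$ is pointed, or its labels have fewer than $d$ distinct absolute values.
\end{itemize}

\noindent\emph{Step 2: a chain map.} All formal sums below are taken modulo $2$. A \emph{simplex} is a set of labels, possibly empty, with distinct absolute values. A \emph{$j$-chain} is a formal sum of simplices with $j+1$ elements each. For a simplex $T$ let $\partial T=\sum_{u\in T}(T\setminus\{u\})$. For a face $\sigma$ of positive dimension let $\partial\sigma$ be the sum of its facets. We extend all maps linearly. Note that $\partial\partial\sigma=0$ when $\sigma$ has dimension at least two.

By induction on $d$, we assign to every $d$-dimensional face $\sigma$ of $\widehat B$ a $d$-chain $\varphi(\sigma)$ that uses only labels from $\lambda(\sigma)$, such that
\begin{equation}\label{eq:chain}
\partial\varphi(\sigma)=\varphi(\partial\sigma)\qquad\text{if } d\ge1 .
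\end{equation}
For a point $x$, let $\varphi(x)$ be the simplex $\{\lambda(x)\}$. Now let $d\ge1$ and $z=\varphi(\partial\sigma)$. This is a $(d-1)$-chain that uses only labels from $\lambda(\sigma)$. It satisfies $\partial z=0$: for $d=1$ the empty simplex appears twice in $\partial z$, and for $d\ge2$ we have $\partial z=\varphi(\partial\partial\sigma)$.

If $\sigma$ is not pointed, then by $(*)$ no simplex consists of $d$ labels from $\lambda(\sigma)$. Hence $z=0$, and we put $\varphi(\sigma)=0$.

If $\sigma$ is pointed, choose $u\in\lambda(\sigma)$ with $-u\notin\lambda(\sigma)$. For a chain $w$ that avoids $u$ and $-u$, let $u*w$ be the chain obtained by adding $u$ to each of its simplices. Then $\partial(u*w)=w+u*\partial w$. Write $z=z_0+u*z_1$, where $z_0$ and $z_1$ avoid $u$. The terms of $\partial z=0$ that avoid $u$ give $\partial z_0=z_1$. So $\varphi(\sigma)=u*z_0$ has boundary $z_0+u*z_1=z$, as required.

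\smallskip
\noindent\emph{Step 3: a parity argument.} For $0\le m\le p$, let $B_m$ be the sub-box of $\widehat B$ in which $x_i=t_i+1$ for all $i>m$. We identify $B_m$ with the sum of its $m$-dimensional faces. Let $P_m=\{+1,\dots,+m\}$. The box $B_0$ is a single point with label $+1$, so $P_1$ occurs in $\varphi(B_0)$.

Let $1\le m\le p$, and suppose that $P_m$ occurs in $\varphi(B_{m-1})$. The boundary $\partial B_m$ is the sum of the $2m$ sides of $B_m$, given by $x_i=-1$ or $x_i=t_i+1$ for some $i\le m$. By the rule of Step~1, the label $+m$ appears only on the side $x_m=t_m+1$, and this side is $B_{m-1}$. Hence $P_m$ occurs in $\varphi(\partial B_m)$, which equals $\partial\varphi(B_m)$ by~\eqref{eq:chain}. Therefore $\varphi(B_m)$ contains a simplex with $m+1$ elements that includes $P_m$.

If $m<p$, then all labels on $B_m$ lie in $\{\pm1,\dots,\pm m,+(m+1)\}$. This simplex must then be $P_{m+1}$, and the induction continues. At $m=p$ we obtain a simplex with $p+1$ elements, which is impossible.\qed
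\end{proof}

\section{Upper Bound on the Augmentation}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}. We fix a $(k,L)$-instance $G$ and write $\Delta=2kL$.

\subsection{Overall idea of our proof}

Each hospital opens some number of its best ties, and each applicant takes her best application that is open at all the hospitals it involves. No tie is ever split, so it remains to bring all loads into the prescribed intervals. If this is impossible, then every choice of cutoffs can be labeled by a hospital whose load is too high or too low. Lemma~\ref{lem:label} gives a face on which only $d$ cutoffs move, each by one tie, and yet $d$ different loads swing from too low to too high. We show that $d$ ties cannot move that many seats, except in one borderline case. In that case the loads are affine on the face, and linear algebra finishes the proof.

\subsection{Cutoffs}

A \emph{cutoff vector} is a point $x$ of the box $B=\prod_{h\in\HH}\{0,\dots,t_h\}$. An application $e$ is \emph{available} at $x$ if $\rank_h(e)\le x_h$ for every hospital $h$ that it involves. Let $M_x$ give each applicant her best available application, if she has one. Let $\ell_h(x)$ be the load of $h$ in $M_x$. Note that $x_h=0$ implies $\ell_h(x)=0$.

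\begin{lemma}\label{lem:cutoff}
Let $\alpha_h\le\beta_h$ be integers, for $h\in\HH$. Suppose that $x\in B$ satisfies, for every $h$,
\begin{equation}\label{eq:good}
\ell_h(x)\le\beta_h,\qquad\text{and}\qquad \ell_h(x)\ge\alpha_h\ \text{ if } x_h<t_h .
\end{equation}
Then $M_x$ is strongly stable under the quotas $q'(h)=\max\{\alpha_h,\ell_h(x)\}$. These quotas are nonnegative and satisfy $\alpha_h\le q'(h)\le\beta_h$.
\end{lemma}

\begin{proof}
The bounds on $q'$ are immediate, and $M_x$ respects $q'$. Suppose that an applicant $a$ prefers $e$ to $M_x(a)$. Then $e$ is not available, so $\rank_h(e)>x_h$ for some hospital $h$ involved in $e$. In particular $x_h<t_h$, so $q'(h)=\ell_h(x)$ and $h$ is full. Every application held by $h$ has rank at most $x_h$. Thus $h$ is not willing to take $e$.\qed
\end{proof}

\subsection{Variation of the loads on a face}

For a real function $f$ and a face $\sigma$, let $\var_\sigma f=\max_\sigma f-\min_\sigma f$.

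\begin{lemma}\label{lem:var}
Let $\sigma$ be a face of $B$ with lowest point $x^0$ and set of free coordinates $D$, where $|D|=d$. Then
\[
\sum_{h\in\HH}\var_\sigma\ell_h\le\Delta d .
\]
If equality holds, then there is a matrix $A=(A_{hi})_{h\in\HH,\,i\in D}$ such that
\[
\ell_h(x)=\ell_h(x^0)+\sum_{i\in D}A_{hi}(x_i-x_i^0)\qquad\text{for all } x\in\sigma \text{ and } h\in\HH,
\]
and every column of $A$ has sum zero and $\ell_1$-norm at most $\Delta$.
\end{lemma}

\begin{proof}
For $h\in D$, call the tie of $h$ with number $x_h^0+1$ \emph{critical}. For an application $e$, let $K(e)$ be the set of hospitals $h\in D$ whose critical tie contains $e$. If $e$ is available at some point of $\sigma$, then it is available at exactly those $x\in\sigma$ with $x_h=x_h^0+1$ for all $h\in K(e)$. We treat $\bot$ as a last application of each applicant, with no seats and with $K(\bot)=\emptyset$.

The \emph{outcomes} of an applicant $a$ are the values $M_x(a)$ for $x\in\sigma$. Two outcomes with the same set $K$ would be available at the same points, and the worse one would never be chosen. So distinct outcomes of $a$ have distinct sets $K$.

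In case~(a) of Definition~\ref{def:kl}, let $j_a$ be the number of pairs $(e,h)$ such that $e$ is an application of $a$ and $h\in K(e)$. In case~(b), let $j_a$ be the number of hospitals whose critical tie contains an application of $a$. In both cases $\sum_a j_a\le Ld$. Let
\[
v_a=\sum_{h\in\HH}\Bigl(\max_e s_e(h)-\min_e s_e(h)\Bigr),
\]
where $e$ ranges over the outcomes of $a$. If $j_a=0$, then $a$ has one outcome and $v_a=0$. For $j_a\ge1$ we claim that
\begin{equation}\label{eq:va}
v_a\le\sum_{h\in\HH}\max_e s_e(h)\le k(j_a+1).
\end{equation}
In case~(a), the applicant has one outcome with $K=\emptyset$ and at most $j_a$ others. Each requests at most $k$ seats, and \eqref{eq:va} follows.

In case~(b), the number of outcomes may be quadratic in $j_a$, so we count seats instead. Let $D_a$ be the set of the $j_a$ hospitals counted above. Let $f_0$ be the seat vector of the outcome with $K=\emptyset$. For $h\in D_a$, let $f_h$ be the seat vector of the outcome with $K=\{h\}$ if there is one, and the unit vector at $h$ otherwise. In either case $f_h(h)\ge1$. Since $k=2$, any remaining outcome has $K=\{h,h'\}\subseteq D_a$ with $h\ne h'$, and it requests exactly one seat at each of $h$ and $h'$. Hence the seat vector of every outcome is coordinatewise at most $f_0+\sum_{h\in D_a}f_h$. The entries of this vector add up to at most $2(j_a+1)$, which proves~\eqref{eq:va}.

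The load of a hospital is the sum of the seats used there by the individual applicants. Therefore
\[
\sum_{h\in\HH}\var_\sigma\ell_h\ \le\ \sum_a v_a\ \le\sum_{a:\,j_a\ge1}k(j_a+1)\ \le\ 2k\sum_a j_a\ \le\ \Delta d .
\]

Suppose that equality holds throughout. Then every applicant with $j_a\ge1$ has $j_a=1$ and $v_a=2k$. Her outcome depends on a single free coordinate, so she has two outcomes, and each must request exactly $k$ seats. Thus the loads are affine on $\sigma$. Column $i$ of the resulting matrix is a sum, over at most $L$ applicants, of differences of two seat vectors with $k$ seats each. It has sum zero and $\ell_1$-norm at most $2kL$.\qed
\end{proof}

The next lemma handles the case of equality. Its proof is a variant of the linear dependence argument used by Seymour~\cite{Sey74} for two-colorings of hypergraphs.

\begin{lemma}\label{lem:sign}
Let $\Delta>0$, and let $A$ be a real matrix in which every row has $\ell_1$-norm $\Delta$ and every column has $\ell_1$-norm at most $\Delta$. Suppose that every column of norm exactly $\Delta$ has sum zero. Then there are signs $\epsilon_i\in\{-1,+1\}$ such that, for every row $h$, the numbers $A_{hi}\epsilon_i$ include a positive one and a negative one.
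\end{lemma}

\begin{proof}
We use induction on the number of columns. If $A$ has no rows, any signs will do. Otherwise, summing the absolute values of all entries shows that $A$ has at most as many rows as columns. If the two numbers are equal, then every column has norm $\Delta$, so the rows add up to zero. In both cases there is a vector $z\ne0$ with $Az=0$.

For each $i$ with $z_i\ne0$, let $\epsilon_i$ be the sign of $z_i$. If a row $h$ has a nonzero entry in one of these columns, then $\sum_iA_{hi}z_i=0$ shows that it already has terms of both signs. Delete all such rows, together with the columns in the support of $z$. Every remaining row keeps all its nonzero entries, and so does every remaining column that still has norm $\Delta$. The induction hypothesis supplies the other signs.\qed
\end{proof}

\subsection{Existence of a strongly stable matching}

Write $I_h=\{\alpha_h,\dots,\beta_h\}$. Then $\beta_h-\alpha_h=\Delta-2$ and $\beta_h\ge q(h)\ge0$.

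\begin{lemma}\label{lem:exist}
Some $x\in B$ satisfies~\eqref{eq:good} for every hospital.
\end{lemma}

\begin{proof}
Suppose not. For each $x\in B$, choose a hospital $h$ that violates~\eqref{eq:good}. Put $\lambda(x)=+h$ if $\ell_h(x)>\beta_h$. Otherwise $\ell_h(x)<\alpha_h$ and $x_h<t_h$, and we put $\lambda(x)=-h$. If $x_h=0$, then $\ell_h(x)=0\le\beta_h$, so $\lambda(x)\ne+h$. Thus Lemma~\ref{lem:label} applies. It gives a face $\sigma$ of dimension $d\ge1$ and a set $S$ of at least $d$ hospitals with $\lambda(\sigma)=\{+h,-h\mid h\in S\}$.

For $h\in S$, the load $\ell_h$ is at most $\alpha_h-1$ at one point of $\sigma$ and at least $\beta_h+1$ at another. So $\var_\sigma\ell_h\ge\Delta$. By Lemma~\ref{lem:var},
\[
\Delta d\le\Delta|S|\le\sum_{h\in\HH}\var_\sigma\ell_h\le\Delta d .
\]
Hence equality holds everywhere. For $h\in S$, the minimum of $\ell_h$ on $\sigma$ is $\alpha_h-1$ and the maximum is $\beta_h+1$. All other loads are constant on $\sigma$.

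Let $A$ be the matrix from Lemma~\ref{lem:var}. Its rows outside $S$ are zero, and each row $h\in S$ has $\ell_1$-norm $\var_\sigma\ell_h=\Delta$. Apply Lemma~\ref{lem:sign} to the rows in $S$. Let $x\in\sigma$ take the upper value in the free coordinates with $\epsilon_i=+1$, and the lower value in the others. For $h\in S$ we have
\[
\ell_h(x)=\frac{\alpha_h+\beta_h}{2}+\frac12\sum_iA_{hi}\epsilon_i
\qquad\text{and}\qquad
\Bigl|\sum_iA_{hi}\epsilon_i\Bigr|<\Delta .
\]
So the integer $\ell_h(x)$ lies strictly between $\alpha_h-1$ and $\beta_h+1$. No hospital of $S$ violates~\eqref{eq:good} at $x$. This contradicts $\lambda(x)\in\lambda(\sigma)$.\qed
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:cutoff} and~\ref{lem:exist}. Part~(i) uses the interval that starts at $q(h)$, and part~(ii) uses the interval centered at $q(h)$.

\section{Lower Bound on the Augmentation}\label{sec:lower}

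In this section we prove Theorem~\ref{thm:lower}. Fix $k\ge2$ and $L\ge1$, and let $m=kL$.

\subsection{Construction}

There are $m$ hospitals $h_1,\dots,h_m$ and $m$ groups $F_1,\dots,F_m$ of $L$ applicants each. For $j\ge2$, one member of $F_j$ is its \emph{leader}.
\begin{itemize}
\item The first choice of the leader of $F_j$ is an application $e_j$ for $k-1$ seats at $h_j$ and one seat at $h_1$.
\item The first choice of every other member of $F_j$, and of every member of $F_1$ when $j=1$, is an application for $k$ seats at $h_j$.
\item For $j<m$, every member of $F_j$ has a second choice, which is an application for $k$ seats at $h_{j+1}$.
\end{itemize}
Let $E_j$ be the set of first choices of $F_j$, and $E_j'$ the set of its second choices. The lists of the hospitals are given in Fig.~\ref{fig:lower}. Every tie contains at most $L$ applications.

\begin{figure}[ht]
\centering
\begin{tabular}{rll}
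$h_1$ :& $e_2,\ e_3,\ \dots,\ e_m,\ (E_1)$ &\\[2pt]
$h_j$ :& $(E_{j-1}'),\ (E_j)$ & \qquad for $2\le j\le m$
\end{tabular}
\caption{Lists of the hospitals in the lower bound instance.}
\label{fig:lower}
\end{figure}

For $k=2$ the instance can be realized with couples. Each couple has at most one application involving any given hospital $h$. Choose one resident that this application sends to $h$, and give her the rank of the application. Place the remaining residents who apply to $h$ at the top of its list, in any strict order. The induced ranking of applications is that of Fig.~\ref{fig:lower}, and no tie has more than $L$ residents.

\subsection{Correctness}

\begin{lemma}\label{lem:lower}
Let $M$ be a strongly stable matching of this instance under positive quotas. Then some hospital has load at least $2m-1$.
\end{lemma}

\begin{proof}
Since quotas are positive, a hospital that holds nothing is under-subscribed. In particular, every hospital is willing to take the applications in its best tie. We distinguish two cases.

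\smallskip
\noindent\textbf{Case 1:} $h_1$ is under-subscribed or holds an application from $E_1$. Then $h_1$ is willing to take every application on its list, so $E_1\subseteq M$. Suppose that $E_{j-1}\subseteq M$ for some $j\ge2$. Then $h_j$ holds nothing from $E_{j-1}'$, so it is empty or holds an application from $E_j$. It is therefore willing to take every application in $E_j$, and $E_j\subseteq M$. By induction, $M$ contains all first choices. The load of $h_1$ is $m+(m-1)$.

\smallskip
\noindent\textbf{Case 2:} $h_1$ is full and holds no application from $E_1$. Then it holds some $e_j$, and we take the smallest such $j\ge2$. We claim that $M\cap E_{j-1}=\emptyset$. For $j=2$ this is the assumption of the case. For $j>2$, we have $e_{j-1}\notin M$, although $h_1$ is willing to take $e_{j-1}$. So $h_{j-1}$ is not willing to take it, and hence holds nothing from $E_{j-1}$. This proves the claim.

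The set $E_{j-1}'$ is the best tie of $h_j$, so the claim gives $E_{j-1}'\subseteq M$. Moreover, $h_j$ holds $e_j$, so it is willing to take the other applications in $E_j$. These involve no other hospital, and thus $E_j\subseteq M$. The load of $h_j$ is $m+(m-1)$.\qed
\end{proof}

If all original quotas are $1$, then by Lemma~\ref{lem:lower} some quota must be raised by at least $2m-2$. If all original quotas are $m-1$, then changes of at most $m-2$ leave every quota between $1$ and $2m-3$, and again there is no strongly stable matching. This proves Theorem~\ref{thm:lower}.

\section{Net Change of the Quotas}\label{sec:net}

In this section we prove Theorem~\ref{thm:net}. We add one coordinate to the box of cutoff vectors. It shifts the target intervals of the hospitals, and is responsible for the net change.

Let $\Delta=2kL$, $W=2\Delta-1$ and $J=\{\gamma,\dots,\gamma+\Delta-1\}$, so that $\gamma\le0\le\gamma+\Delta-1$. Choose integer vectors $\alpha(0),\alpha(1),\dots,\alpha(nW)$ indexed by $\HH$, with $\alpha_h(0)=q(h)-W$ and $\alpha_h(nW)=q(h)$, such that each step raises one entry by one. Put $\beta_h(y)=\alpha_h(y)+W$, and note that $\beta_h(y)\ge q(h)\ge0$. For $(x,y)\in B\times\{0,\dots,nW\}$ define
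\[
g(x,y)=\sum_{h\in\HH}\bigl(\max\{\alpha_h(y),\ell_h(x)\}-q(h)\bigr).
\]

\begin{lemma}\label{lem:net}
There is a point $(x,y)$ such that $g(x,y)\in J$ and $x$ satisfies~\eqref{eq:good} for every $h$, with the bounds $\alpha_h(y)$ and $\beta_h(y)$.
\end{lemma}

\begin{proof}
Suppose not. If some hospital $h$ violates~\eqref{eq:good} at $(x,y)$, label the point by $+h$ or $-h$ as in the proof of Lemma~\ref{lem:exist}. Otherwise, label it by $+(n+1)$ if $g(x,y)\ge\gamma+\Delta$, and by $-(n+1)$ if $g(x,y)\le\gamma-1$. At $y=nW$ we have $g\ge0$, so the label is not $-(n+1)$. At $y=0$, if no hospital violates~\eqref{eq:good}, then $\ell_h(x)\le\beta_h(0)=q(h)$ for all $h$. In that case $g\le0$, so the label is not $+(n+1)$. Hence Lemma~\ref{lem:label} gives a face $\sigma$ of dimension $d\ge1$ and a set $S$ with $|S|\ge d$ whose labels all occur on $\sigma$ with both signs.

If the coordinate $y$ is free in $\sigma$, it changes one entry of $\alpha$ by $1\le\Delta$. Together with Lemma~\ref{lem:var}, this gives
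\begin{equation}\label{eq:net}
\sum_{h\in\HH}\bigl(\var_\sigma\ell_h+\var_\sigma\alpha_h\bigr)\le\Delta d .
\end{equation}
Every hospital $h\in S$ has $\var_\sigma(\ell_h-\alpha_h)\ge W+2>2\Delta$. By~\eqref{eq:net}, $S$ contains fewer than $d/2$ hospitals. Since $|S|\ge d$, it follows that $n+1\in S$ and $d<d/2+1$, that is, $d=1$. Now $n+1\in S$ gives $\var_\sigma g\ge\Delta+1$. But $\var_\sigma g$ is at most the left-hand side of~\eqref{eq:net}, which is at most $\Delta$. This is a contradiction.\qed
\end{proof}

Apply Lemma~\ref{lem:cutoff} at the point given by Lemma~\ref{lem:net}. The resulting quotas satisfy $q(h)-W\le\alpha_h(y)\le q'(h)\le\beta_h(y)\le q(h)+W$, and their net change is $g(x,y)\in J$. This proves Theorem~\ref{thm:net}.

\section{MINMAX-SS Problem}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. All applicants are now single residents, and we identify an application with a resident-hospital pair. We reduce from 3-SAT with three distinct literals per clause. As in~\cite{RNN25}, a cycle of hospitals keeps the copies of a truth value consistent. Our cycle does so under all positive quotas, and this is what creates the gap.

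\subsection{Reduction}

Fix $L\ge3$ and a formula $\Phi$. Every hospital has quota one. The lists are shown in Fig.~\ref{fig:hard}.

\smallskip
\noindent\textbf{Literal gadget:} For a literal $z$, let $T_z$ be $L$ plus the number of clauses that contain $z$. The \emph{switch} of $z$ consists of hospitals $v_i^z$ and residents $a_i^z$ for $1\le i\le T_z$, with indices taken modulo $T_z$. Each hospital $v_i^z$ has one further applicant, called its \emph{client}.

\smallskip
\noindent\textbf{Variable gadget:} For a variable $X$ there are a hospital $u^X$ and residents $b_1^X,\dots,b_L^X$. The resident $b_i^X$ is the client of both $v_i^X$ and $v_i^{\neg X}$.

\smallskip
\noindent\textbf{Clause gadget:} For a clause $C=(z_1\vee z_2\vee z_3)$ there are a hospital $w^C$ and residents $c_1^C,c_2^C,c_3^C,d_1^C,\dots,d_L^C$. The resident $c_j^C$ is the client of a hospital $v(C,j)$ in the switch of $z_j$. The hospitals $v(C,j)$ are distinct and have indices greater than $L$.

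\begin{figure}[ht]
\centering
\begin{tabular}{rl@{\qquad\qquad}rl}
$a_i^z$ :& $v_{i-1}^z,\ v_i^z$ & $v_i^z$ :& $a_i^z,\ (a_{i+1}^z,\ \text{client of } v_i^z)$\\[3pt]
$b_i^X$ :& $v_i^X,\ v_i^{\neg X},\ u^X$ & $u^X$ :& $(b_1^X,\dots,b_L^X)$\\[3pt]
$c_j^C$ :& $v(C,j),\ w^C$ & $w^C$ :& $c_1^C,\ c_2^C,\ c_3^C,\ (d_1^C,\dots,d_L^C)$\\[3pt]
$d_i^C$ :& $w^C$ & &
\end{tabular}
\caption{Lists of the residents (left) and hospitals (right) in the reduction.}
\label{fig:hard}
\end{figure}

\subsection{Correctness}

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then the instance admits a strongly stable matching after each quota is raised by at most one.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. If the literal $z$ is false, give every $v_i^z$ quota two, and match it with $a_{i+1}^z$ and with its client. If $z$ is true, match every $v_i^z$ with $a_i^z$. Exactly one of $X$ and $\neg X$ is false, so each $b_i^X$ is matched exactly once. Match $w^C$ with $c_j^C$, where $j$ is the smallest index for which $z_j$ is true. All other residents remain unmatched.

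A hospital in the switch of a true literal is full with its unique best resident. A hospital $v_i^z$ in the switch of a false literal holds all its applicants except $a_i^z$, who has her first choice. Every applicant of $u^X$ has a better hospital. Finally, $w^C$ is full, and every resident that it ranks above its partner has her first choice. So no pair blocks.\qed
\end{proof}

\begin{lemma}\label{lem:no}
Suppose that the instance admits a strongly stable matching $M$ under quotas between $1$ and $L-1$. Then $\Phi$ is satisfiable, and some hospital holds at least two residents.
\end{lemma}

\begin{proof}
Call $v_i^z$ \emph{open} if it is willing to take the residents in its second tie. If $v_i^z$ is open, then it holds $a_{i+1}^z$, because it is her first choice. Then $v_{i+1}^z$ does not hold $a_{i+1}^z$, so it is empty or holds a resident of its second tie. In both cases it is open. Hence either all hospitals of a switch are open or none is, and we call the switch open or closed accordingly. A hospital in a closed switch does not hold its client.

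Suppose that the switches of $X$ and $\neg X$ are both closed. The list of $u^X$ is a single tie, so $u^X$ is willing to take every $b_i^X$. It must then hold all $L$ of them, which exceeds its quota. So at least one of these two switches is open. Consequently $b_1^X$ is matched to an open hospital of a switch, and this hospital also holds an $a$-resident. This proves the second assertion.

Suppose that the switches of all three literals of a clause $C$ are open. Then each $c_j^C$ has her first choice. So $w^C$ is empty or holds only residents of its last tie. It must then hold all of $d_1^C,\dots,d_L^C$, which exceeds its quota.

Thus every clause contains a literal whose switch is closed, and no two such literals are complementary. Making them all true satisfies $\Phi$.\qed
\end{proof}

By Lemma~\ref{lem:no}, the instance has no strongly stable matching under its original quotas. If $\Phi$ is satisfiable, the optimum is therefore $1$ by Lemma~\ref{lem:yes}. Otherwise it is at least $L-1$ by Lemma~\ref{lem:no}, and at most $L-1$ by~\cite{RNN25}. This proves the first part of Theorem~\ref{thm:hard}.

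For the second part, let $\mu$ be the number of variables and clauses of $\Phi$. Each variable contributes $5L+1$ agents and each clause contributes $L+10$, so $N\le6L\mu$. Take $L=(12\mu)^{\lceil1/\varepsilon\rceil}$, where $0<\varepsilon<1$. The reduction runs in polynomial time, and $L^{\varepsilon}\ge12\mu$ gives
\[
N^{1-\varepsilon}\le 6\mu L^{1-\varepsilon}\le L/2<L-1 .
\]
This completes the proof of Theorem~\ref{thm:hard}.

\section{Conclusion}\label{sec:concl}

Equal treatment of tied applicants can be reconciled with couples and common quotas by changing each quota by an amount that does not depend on the size of the market. In the worst case, the number of extra seats needed at a hospital is $L-1$ for single residents, $4L-2$ for couples, and $2kL-2$ for applications of $k\ge2$ seats. Even for single residents, no polynomial-time algorithm can guarantee to improve on the worst-case bound when one extra seat per hospital would do, unless $\mathsf{P}=\mathsf{NP}$.

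Three questions remain. First, for $k\ge3$ we measure a tie by its number of applications, whereas for $k=2$ it is enough to count applicants. We do not know whether a bound in terms of $k$ and the number of tied applicants holds for $k\ge3$. Second, our lower bound uses couples who apply to the same hospital, and it is stated for Definition~\ref{def:ss}. The exact bound may be smaller when partners always apply to different hospitals, or when blocking by such couples is defined more narrowly. Third, we have not tried to optimize the constants in Theorem~\ref{thm:net}, and the best trade-off between the individual changes and the net change is open.

\begin{thebibliography}{99}

\bibitem{ABKJ22} \'Agoston, K.C., Bir\'o, P., Kov\'ats, E., Jank\'o, Z.: College admissions with ties and common quotas: Integer programming approach. European Journal of Operational Research 299(2) (2022)

\bibitem{AL16} Azevedo, E.M., Leshno, J.D.: A supply and demand framework for two-sided matching markets. Journal of Political Economy 124(5) (2016)

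\bibitem{BF81} Beck, J., Fiala, T.: ``Integer-making'' theorems. Discrete Applied Mathematics 3(1) (1981)

\bibitem{BFIM10} Bir\'o, P., Fleiner, T., Irving, R.W., Manlove, D.F.: The College Admissions problem with lower and common quotas. Theoretical Computer Science 411 (2010)

\bibitem{BIS11} Bir\'o, P., Irving, R.W., Schlotter, I.: Stable matching with couples: An empirical study. ACM Journal of Experimental Algorithmics 16 (2011)

\bibitem{BK15} Bir\'o, P., Kiselgof, S.: College admissions with stable score-limits. Central European Journal of Operations Research 23(4) (2015)

\bibitem{Csa25} Cs\'aji, G.: Near-feasible solutions to complex stable matching problems. arXiv:2502.02503 (2025)

\bibitem{Csa26} Cs\'aji, G.: Finding integral stable matchings is PPAD-complete: Unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976 (2026)

\bibitem{CMMT24} Cs\'aji, G., Manlove, D., McBride, I., Trimble, J.: Couples can be tractable: New algorithms and hardness results for the Hospitals/Residents problem with Couples. In: IJCAI (2024). arXiv:2311.00405

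\bibitem{Fan60} Fan, K.: Combinatorial properties of certain simplicial and cubical vertex maps. Archiv der Mathematik 11 (1960)

\bibitem{GS62} Gale, D., Shapley, L.S.: College admissions and the stability of marriage. American Mathematical Monthly 69(1) (1962)

\bibitem{Irv94} Irving, R.W.: Stable marriage and indifference. Discrete Applied Mathematics 48(3) (1994)

\bibitem{IMS03} Irving, R.W., Manlove, D.F., Scott, S.: Strong stability in the Hospitals/Residents problem. In: STACS (2003)

\bibitem{Kuh60} Kuhn, H.W.: Some combinatorial lemmas in topology. IBM Journal of Research and Development 4(5) (1960)

\bibitem{Mun84} Munkres, J.R.: Elements of Algebraic Topology. Addison-Wesley (1984)

\bibitem{NV18} Nguyen, T., Vohra, R.: Near-feasible stable matchings with couples. American Economic Review 108(11) (2018)

\bibitem{RNN25} Ranjan, K., Nasre, M., Nimbhorkar, P.: Optimal capacity modification for stable matchings with ties. arXiv:2411.10284. Preliminary version in IJCAI (2025)

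\bibitem{RLPC21} R\'ios, I., Larroucau, T., Parra, G., Cominetti, R.: Improving the Chilean college admissions system. Operations Research 69(4) (2021)

\bibitem{Sey74} Seymour, P.D.: On the two-colouring of hypergraphs. Quarterly Journal of Mathematics 25 (1974)

\bibitem{WXB26} Wu, Z., Xu, G., Bir\'o, P.: Capacity modification for matching with couples: An integer programming and computational study. arXiv:2610.32793 (2026)

\end{thebibliography}
\end{document}
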